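# Exact simulation of killed Lévy-type processes in rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Lévy-type process in $\mathbb R^d$, killed on leaving an open set, can be simulated without bias at a cost that has exponential moments, uniformly in the starting point. The process is either purely discontinuous, with a kernel comparable to a stable one of any index in $(0,2)$, or an elliptic diffusion with jumps. The leading coefficients need only be Hölder continuous. The algorithm uses nothing but pointwise values of the coefficients and of the distance to the boundary. In the pure-jump case we sample exactly the exit time and the positions before and after the exit, for every domain whose complement has positive volume density. For both classes, and under a weaker condition on the domain, we sample exactly the survival indicator and the terminal value, and we locate the exit within $\varepsilon$ at cost $O(\log(1/\varepsilon))$.

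## 1. Introduction

Monte Carlo methods for exit problems go back to the walk on spheres of Muller [22]. A Brownian path is moved from the centre of an inscribed ball to its surface, repeatedly, until it comes close to the boundary of the domain. Each move is exact, but the stopping rule creates a bias. Kyprianou, Osojnik and Shardlow [21] showed that the isotropic stable process needs no such rule, since the walk jumps out of the domain and so gives the exit position exactly. Both methods rest on an explicit exit law for a ball. No such formula is generally available when the jumps are tempered or anisotropic, or when the coefficients vary in space.

In this paper we do without explicit laws. Let $X$ be a Markov process in $\mathbb R^d$ with generator

$$
Lf(x)=\tfrac12\operatorname{tr}\big(a(x)D^2f(x)\big)+b(x)\cdot\nabla f(x)+\int\big[f(x+z)-f(x)-\mathbf 1_{\alpha>1}\,z\cdot\nabla f(x)\big]\,j(x,z)\,dz, \tag{1.1}
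$$

elliptic of order $\alpha\in(0,2]$, and let $\tau:=\inf\{t\ge0:X_t\notin D\}$ for an open set $D$. For $\alpha<2$ we construct an exact sampler of

$$
\big(\tau\wedge T,\;X_{(\tau\wedge T)-},\;X_{\tau\wedge T}\big), \tag{1.2}
$$

whose cost satisfies $\mathbb P(\text{cost}>n)\le Ce^{-cn}$, however close to $\partial D$ the process starts. For every $\alpha\in(0,2]$ we obtain the same for the killed process at time $T$. All bounded Lipschitz domains are covered, as are many domains with fractal boundary.

The motivation is the evaluation of

$$
\mathbb E\big[F(X_T)\mathbf 1_{\tau>T}\big]. \tag{1.3}
$$

Such functionals give prices of barrier options and default probabilities, and they describe Lévy flights in confined regions. Observing $X$ on a time grid misses the excursions out of $D$ between grid points. For diffusions this bias was studied and reduced by Baldi [1] and Gobet [16]. For real-valued Lévy processes and an interval, Figueroa-López and Tankov [14] found the small-time exit probability of a bridge with a computable error. They derived from it an adaptive scheme whose bias is below a prescribed tolerance. Their scheme needs the marginal densities and a bridge sampler, and it comes with no bound on the running time.

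Later work has removed or greatly reduced the bias in particular settings, mostly on the line. Chi [11] samples first passage events exactly for a class of processes of bounded variation. González Cázares, Mijatović and Uribe Bravo [17, 18] decide one-sided crossings exactly for stable processes, and obtain a geometrically small bias for the supremum of any Lévy process whose increments can be sampled. One-dimensional diffusions and jump diffusions are treated by Herrmann and Zucca [19], Pollock, Johansen and Roberts [24] and, through signed unbiased estimators, Frikha, Kohatsu-Higa and Li [15]. In higher dimension, Blanchet and Zhang [7] simulate a diffusion at a fixed time with infinite expected cost, and Blanchet, Jin and Liu [6] have recently given exact samplers for diffusions and their bridges. Exact exit times in several dimensions remain available only in a few cases; see the discussion in [5]. We know of no earlier exact sampler for (1.2), or for the killed process, in a general domain, even for a tempered stable Lévy process.

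Our algorithm moves from ball to ball. Inside a ball, we stop the process at a rate that explodes at the boundary, a device used in potential theory by Bogdan, Kumagai and Kwaśnicki [9]. We expand the density of the stopped process in a parametrix series and estimate this series without bias, as Bally and Kohatsu-Higa [2] do for free processes. The main work is to make the estimator bounded by an explicit function and then nonnegative. For $\alpha<2$, long jumps give a matching lower bound on the density, so a Bernoulli factory (Nacu and Peres [23]) applies. For $\alpha=2$, we choose the parametrix to be a subsolution. Levi functions with nonnegative kernels appear in the Monte Carlo work of Ermakov, Nekrutkin and Sipin [13], for differential operators.

A second difficulty is that the walk may converge to $\partial D$ without ever leaving $D$. We decide this event in finite time by a change of measure, adapting the way Ensor and Glynn [12] sample the maximum of a random walk.

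Section 2 states the assumptions and the main results. Section 3 constructs one step of the walk. Section 4 assembles the algorithm and proves the main results, and Section 5 gives examples. The technical estimates are proved in the Appendix.

## 2. Exact sampling of the exit event

Fix $\alpha\in(0,2]$, $\gamma\in(0,1)$, $M\ge1$ and $T>0$. Let $X$ be a Hunt process solving the martingale problem for (1.1) on $C_b^2$, so that its jumps have compensator $j(X_{t-},z)\,dz\,dt$. When $\alpha=1$, the integral in (1.1) is a principal value. See Stroock [25] and Chen and Zhang [10] for constructions of such processes; we do not use uniqueness. The coefficients are Borel, and the following conditions are in force throughout.

- $|b|\le M$ and $0\le j(x,z)\le M|z|^{-d-\alpha}$.
- If $\alpha<2$, then $a=0$, $j(x,z)\ge M^{-1}|z|^{-d-\alpha}$ for $|z|\le1$, and
$$|j(x,z)-j(y,z)|\le M(|x-y|+|z|)^\gamma|z|^{-d-\alpha}.$$
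- If $\alpha<1$, then $b=0$. If $\alpha=1$, then $|b(x)-b(y)|\le M|x-y|^\gamma$ and $|j(x,z)-j(x,-z)|\le M|z|^{\gamma-d-1}$.
- If $\alpha=2$, then $a$ is symmetric, $M^{-1}I\le a\le MI$, $|a(x)-a(y)|\le M|x-y|^\gamma$, and $j(x,z)\le M|z|^{\gamma-d-2}$.

No regularity in $z$ is required. Increasing $M$, we may assume that $\gamma\le(\alpha\wedge1)/4$, and that $\gamma<\alpha-1$ if $\alpha>1$. We put $\eta:=\gamma/2$.

Let $\Delta(x):=\operatorname{dist}(x,D^c)$. For a constant $c_0\in(0,1)$, we consider two conditions on $D$:

$$
|B(\xi,r)\setminus D|\ge c_0r^d\qquad(\xi\in\partial D,\ r\le c_0), \tag{F}
$$

$$
\mathbb P_x\big(\tau\le\Delta(x)^\alpha\big)\ge c_0\qquad(x\in D,\ \Delta(x)\le c_0). \tag{R}
$$

We show in Section 4 that (F) implies (R), with a smaller constant. Condition (R) also allows complements of zero volume, such as a half-line for planar Brownian motion.

We work in exact real arithmetic. The *cost* of a routine is the number of uniform variables it draws plus the number of evaluations of $a,b,j,\Delta$. Constants $c,C$ depend only on $d,\alpha,\gamma,M,c_0,T$, which the algorithm is given. A routine is *fast* if $\mathbb P(\text{cost}>n)\le Ce^{-cn}$, uniformly in its arguments.

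**Theorem 2.1.** *Let $\alpha<2$ and assume* (F). *There is a fast algorithm which, given $x\in D$, returns an exact sample of* (1.2) *under $\mathbb P_x$.*

**Theorem 2.2.** *Let $\alpha\in(0,2]$ and assume* (R). *There is an algorithm, with inputs $x\in D$ and $\varepsilon\in(0,1]$, that can be coupled with $X$ under $\mathbb P_x$ so that the following holds almost surely.*

(i) *It reports survival if and only if $\tau>T$, and in that case it returns $X_T$.*

(ii) *Otherwise it returns $(t,y)$ with $|t-\tau|\le\varepsilon^\alpha$ and $|y-X_\tau|\le\varepsilon$.*

*Its cost exceeds $C(\log(1/\varepsilon)+n)$ with probability at most $Ce^{-cn}$.*

**Remark 2.1.** Part (i) is exact for every $\varepsilon$. Taking $\varepsilon=1$, we can estimate (1.3) without bias for every $F$ with $\mathbb E[F(X_T)^2\mathbf 1_{\tau>T}]<\infty$. A root mean square error $\epsilon$ then costs $O(\epsilon^{-2})$ on average. The logarithm in Theorem 2.2 matches the number of steps of the classical walk on spheres in regular domains (Binder and Braverman [4]).

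We now set up some terminology. A number $\mu$ is *estimable with bound $B$* if a fast routine produces $\hat\mu$ with $\mathbb E\hat\mu=\mu$ and $|\hat\mu|\le B$. A sub-probability measure can be *drawn* if a fast routine returns a point with that law, and returns nothing with the remaining probability. We use four elementary rules without further comment.

- If each call in a sequence is fast given the past, then Chernoff's bound shows that the first $n$ calls cost more than $Cn$ with probability at most $e^{-cn}$. Hence a number of fast calls with exponential tail is fast.
- Sums and products of estimable numbers are estimable, using independent copies.
- If $F(z)$ is estimable with bound $G(z)$, then $\int F$ is estimable with bound $\int G$, by sampling $z$ proportionally to $G$. Every $G$ below is built from gamma densities and radial power functions, and is sampled by standard methods.
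- If $F_n$ is estimable with bound $4^{-n}B$ using $O(n+1)$ fast calls, then $\sum_{n\ge0}F_n$ is estimable with bound $2B$. One picks $n$ with probability $2^{-n-1}$.

**Lemma 2.1.** *Let $\mu$ be estimable with bound $B$. If $\hat\mu\ge0$, or if $\mu\ge cB$, then a Bernoulli variable with mean $\mu/B$ can be generated fast.*

*Proof.* In the first case, compare $\hat\mu/B$ with a uniform variable. In the second, the same comparison gives a coin with bias $q=(1-\mu/B)/2\le(1-c)/2$. By Theorem 1 of Nacu and Peres [23], a coin with bias $2q$ can be produced from a number of tosses with exponential tail, uniformly for $q\in[0,(1-c)/2]$. Take its complement. ∎

Outside this lemma, the number of arithmetic operations is proportional to the cost. If one uses the factory of Huber [20] in the lemma, the proofs below also bound the expected number of all operations, by $C$ in Theorem 2.1 and by $C(1+\log(1/\varepsilon))$ in Theorem 2.2.

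**Lemma 2.2.** *For all $x$ and all $t,R>0$,*
$$\mathbb P_x\Big(\sup_{s\le t}|X_s-x|>R\Big)\le Ct\,(R^{-\alpha}+R^{-2\gamma}).$$

*Proof.* Take a smooth $f$ with values in $[0,1]$, equal to $0$ at the origin and to $1$ outside the unit ball. The assumptions give $|L[f((\cdot-x)/R)]|\le C(R^{-\alpha}+R^{-2\gamma})$. Apply Dynkin's formula at the exit time of the ball. ∎

## 3. On the law of the process stopped inside a ball

Let $r\le1/2$. The process $(X_{r^\alpha t}-x)/r$ satisfies the standing assumptions with the same constants, and for $\alpha<2$ its lower bound on $j$ holds for $|z|\le2$. Until Proposition 3.1 we work with this process, started at the centre of the unit ball $B$. For a constant $N\ge1$ to be fixed later, put

$$
\delta_y:=1-|y|,\qquad V(y):=(N/\delta_y^2)^\alpha\qquad(y\in B).
$$

Let $\zeta$ be the first time at which $X$ leaves $B$ or $\int_0^tV(X_s)\,ds$ exceeds an independent unit exponential variable. We only consider times up to $N^{-\alpha}$, and we write

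$$
\rho:=s^{1/\alpha},\qquad \xi:=y-x,\qquad \bar\rho:=\rho+|\xi|,\qquad Q_s(\xi):=\bar\rho^{\,-d-\alpha},\qquad P_s:=sQ_s .
$$

Note that $\int P_s$ is a finite constant.

### 3.1. Estimating the frozen transition densities

Let $\alpha<2$. Put $j^y(z):=j(y,z)\vee M^{-1}|z|^{-d-\alpha}$, averaged over $\pm z$ when $\alpha=1$. Let $L^y$ be the operator (1.1) with kernel $j^y$ and constant drift $b(y)\mathbf 1_{\alpha=1}$. Let $p_s^y$ be the transition density of the corresponding Lévy process. This density cannot be computed from finitely many values of $j$, but it can be estimated.

**Lemma 3.1.** *For $k=0,1,2$, the entries of $D^kp^y_s(\xi)$ are estimable with bound $C\rho^{-k}P_s(\xi)$. Moreover, $p_s^y\ge cP_s$.*

### 3.2. Bounding the error of a localized parametrix

**Lemma 3.2.** *Let $\alpha\in(0,2]$. There is a function $\Lambda(s,x,y)\ge0$, defined for $x\in\mathbb R^d$ and $y\in B$, which is $C^1$ in $s>0$, is $C^2$ in $x$, and vanishes for $|x-y|>\delta_y/2$. With $L$ acting on $x$, put*

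$$
H(s,x,y):=\big(-\partial_s+L-V(x)\big)\Lambda(s,x,y)\qquad(x\in B).
$$

*The following statements hold with constants independent of $N$.*

(i) *$\Lambda$ is estimable with bound $Ce^{-V(y)s}P_s(\xi)$, and $H$ is estimable with bound*

$$
\bar H(s,x,y):=Ce^{-V(y)s/2}\,(1\wedge\bar\rho/\delta_y)^\eta\,Q_s(\xi). \tag{3.1}
$$

*If $\alpha=2$, both estimators are nonnegative.*

(ii) *For $f\in C_c(B)$, $\int\Lambda(s,x,y)f(y)\,dy\to f(x)$ uniformly in $x$ as $s\to0$.*

(iii) *For each $A$ there is $c_A>0$ such that, for all large $N$, $\Lambda(s,0,y)\ge c_A\rho^{-d}$ whenever $|y|\le A\rho$.*

### 3.3. Exact simulation of one step

Define
$$m_t(y):=t\wedge V(y)^{-1},\qquad g_0(t,y):=m_t(y)\,Q_t(y).$$
The next result is the key to both theorems. It is proved in Appendix A, together with the two lemmas above.

**Theorem 3.1.** *Let $N$ be a sufficiently large constant. Then $X_{\zeta-}\in B$ almost surely. For each $t\le N^{-\alpha}$, the measure $\mathbb P(X_t\in dy,\,t<\zeta)$ has a density $g(t,\cdot)$ with the following properties.*

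(i) *$g(t,y)$ is estimable with bound $Cg_0(t,y)$, and the estimator is nonnegative if $\alpha=2$.*

(ii) *$g(t,y)\ge ct^{-d/\alpha}$ for $|y|\le2t^{1/\alpha}$.*

(iii) *If $\alpha<2$, then $g(t,y)\ge cg_0(t,y)$ for almost every $y\in B$.*

From now on $N$ is fixed, and we return to the original scale.

**Proposition 3.1.** *Let $X_0=x$, $r\le1/2$ and $0<h\le(r/N)^\alpha$. There is a randomized stopping time $S\le h$ with the following properties.*

(i) *$X$ stays in $B(x,r)$ on $[0,S)$.*

(ii) *The triple $(S,X_{S-},X_S)$ can be sampled fast. Its law, multiplied by $C^{-1}(1+|X_S-x|/r)^\eta$, can be drawn.*

(iii) *$\mathbb P(S=h,\,X_S\in dy)\ge ch^{-d/\alpha}\,dy$ on $B(x,2h^{1/\alpha})$. In particular, $\mathbb P(S=h)\ge c$.*

*Proof.* Rescale and take $S=\zeta\wedge h$. Part (i) is clear, and (iii) is Theorem 3.1(ii). Since $X_{\zeta-}\in B$, a step ends at time $h$, or at a ring of the clock, or by a jump out of $B$. These three cases have the laws

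$$
g(h,y)\,dy,\qquad V(y)g(t,y)\,dt\,dy,\qquad g(t,y)\,j(y,z)\mathbf 1_{y+z\notin B}\,dt\,dy\,dz\qquad(t<h).
$$

By Theorem 3.1 and Lemma 2.1, we can toss a coin with bias $g/(Cg_0)$. Next, $g_0\le P_t$ and $Vg_0\le C(P_t+1)$. For the third law,

$$
(1+|y+z|)^\eta\, j(y,z)\mathbf 1_{y+z\notin B}\le M(3|z|/\delta_y)^\eta|z|^{-d-\alpha}\mathbf 1_{|z|\ge\delta_y},
$$

and the right side has integral at most $CV(y)$. So each law, with or without the weight in (ii), has an explicit majorant of bounded mass. Proposing from the majorants and rejecting draws $C^{-1}$ times their sum. The unweighted sum has mass one, so repeating until success takes a geometric number of trials. ∎

## 4. Adaptive simulation of the killed process

Put $r(x):=\Delta(x)\wedge\frac14$. From a state $(t_n,x_n)$ with $t_n<T$ and $x_n\in D$, we apply Proposition 3.1 with

$$
r=r_n:=r(x_n),\qquad h=(r_n/N)^\alpha\wedge(T-t_n),
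$$

and move to $(t_{n+1},x_{n+1}):=(t_n+S,X_{t_n+S})$. The walk *ends* when $t_n=T$ or $x_n\notin D$. After that we freeze the state and put $r_n=0$.

By the strong Markov property, the walk is a skeleton of the true path. The path stays in $D$ between consecutive states. Hence, if the walk ends, its last step gives (1.2). We call a step *full* if $S=h$, which happens with conditional probability at least $c$.

*Proof of Theorem 2.1.* Put $c_*:=c_0\wedge\frac14$ and consider one step from $(t,x)$.

If $h=T-t$, a full step ends the walk. If $h<T-t$ and $\Delta(x)>c_*$, a full step advances time by at least $(c_*/N)^\alpha$.

In the remaining case, $r=\Delta(x)\le c_*$ and $h=(r/N)^\alpha$. Let $\xi\in\partial D$ be a point nearest to $x$. Any point of $B(\xi,r)$ is within $3r\le1$ of any point of $B(x,r)$. By (F) and the lower bound on $j$, the step ends outside $D$ with probability

$$
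\mathbb E\int_0^S\!\int_{D^c}j(X_s,w-X_s)\,dw\,ds\ \ge\ cr^{-\alpha}\,\mathbb ES\ \ge\ c .
$$

Thus every step, with conditional probability at least $c$, either ends the walk or advances time by a fixed amount. The number of steps has an exponential tail, and each step is fast. ∎

To see that (F) implies (R) for every $\alpha\le2$, let $N\Delta(x)\le\frac12$ and $\Delta(x)\le c_0$. Apply Proposition 3.1(iii) with $r=N\Delta(x)$ and $h=\Delta(x)^\alpha$, ignoring $D$. Since $B(\xi,\Delta(x))\subset B(x,2\Delta(x))$, we get $\mathbb P_x(X_h\notin D)\ge c$.

*Deciding convergence to the boundary.* Under (R) alone, or when $\alpha=2$, the walk may never end. We group its steps into blocks of length $k$. To a block starting at $(t_0,x_0)$ we attach

$$
\sigma:=r_k+K^{-1}\big\{(t_k-t_0)^{1/\alpha}+|x_k-x_0|\big\},\qquad w:=(2\sigma/r_0)^\theta .
$$

The following contraction property is proved in Appendix B.

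**Lemma 4.1.** *Under* (R), *there are constants $\theta\in(0,\eta]$, $k\in\mathbb N$ and $K\ge1$ such that, from every state at which the walk has not ended,*
$$\mathbb Ew\le\tfrac12\qquad\text{and}\qquad\mathbb E r_n^\theta\le C2^{-n/k}r_0^\theta\quad(n\ge0).$$

Start the walk at $(t,x)$, with $r=r(x)$. Let $\sigma_n,w_n$ belong to its $n$th block, and put $\Pi_n:=w_1\cdots w_n$. A *record* occurs at the first block with $\Pi_n\ge1$. The block in which the walk ends, if there is one, is the last block considered. Put $K':=K(1-2^{-\alpha})^{-1/\alpha}$.

**Lemma 4.2.** *Assume* (R) *and $(K'r)^\alpha<T-t$.*

(i) *If no record occurs, then $0\le\tau-t\le(K'r)^\alpha$ and $|X_\tau-x|\le K'r$. In particular, $\tau<T$.*

(ii) *There is a fast routine* $\mathrm{Test}(t,x)$ *which returns, with the exact law, either the state at the end of the record block or the answer "no record". A record has probability at most $\frac12$.*

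*Proof.* (i) The radius at the end of block $i$ is at most $\sigma_i$, so $\Pi_n\ge(2^n\sigma_n/r)^\theta$. Without a record, $\sigma_n<2^{-n}r$ for every block. Summing over blocks, the elapsed time is at most $(K'r)^\alpha$ and the displacement is at most $K'r$.

If the walk ends, it therefore ends before $T$, by leaving $D$, and the claim follows. If it does not end, then $t_n$ increases to some $t_\infty<T$, and the radii at the ends of blocks tend to $0$. By quasi-left-continuity, $X_{t_\infty}=\lim x_n\in\partial D$. Since $X$ stays in $D$ before $t_\infty$, we have $\tau=t_\infty$.

(ii) Let $\mathcal K$ be the law of one block. Put $u_i:=1+|x_i-x_{i-1}|/r_{i-1}$, with $u_i:=1$ after the walk has ended. Both $r_i$ and $|x_i-x_{i-1}|$ are at most $r_{i-1}u_i$, and $t_i-t_{i-1}\le r_{i-1}^\alpha$. Hence $w\le C\prod_{i\le k}u_i^\eta$.

By $k$ applications of Proposition 3.1(ii), followed by a rejection, we can draw $c_1w\mathcal K$ for a constant $c_1\in(0,1)$. If $I$ is the indicator that this draw succeeds, then $1-I/c_1$ estimates $1-\mathbb Ew\ge\frac12$ with bound $1/c_1$. Lemma 2.1 gives a coin with bias $c_1(1-\mathbb Ew)$.

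Now choose at random between the draw and the coin, and repeat until one of them succeeds. This samples, fast, the probability measure

$$
w\mathcal K+(1-\mathbb Ew)\,\delta_\dagger, \tag{4.1}
$$

where $\dagger$ is a cemetery state.

Iterate (4.1) until $\dagger$ appears, or a record occurs, or the walk ends. If a record occurs at block $n$, accept it with probability $1/\Pi_n$. In all other cases answer "no record".

Under (4.1), a sequence of $n$ blocks has $\Pi_n$ times its true law. The acceptance step cancels this factor, so accepted records have exactly their true law. The answer "no record" then has the correct complementary probability. Finally, each iteration gives $\dagger$ with probability at least $\frac12$. This proves both that the routine is fast and that a record has probability at most $\frac12$. ∎

**Algorithm 1.** $\mathrm{SimulateKilled}(x,T,\varepsilon)$

1. Set $t=0$.
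2. While $t<T$ and $x\in D$:
   - If $K'r(x)\le\varepsilon$ and $(K'r(x))^\alpha<T-t$, run $\mathrm{Test}(t,x)$. On "no record", return (killed, $t$, $x$). Otherwise replace $(t,x)$ by the state returned.
   - If not, replace $(t,x)$ by the result of one step of the walk.
3. Return (survived, $x$) if $x\in D$, and (killed, $t$, $x$) otherwise.

*Proof of Theorem 2.2.* The end of a record block is a stopping time of the walk. By Lemma 4.2(ii), the algorithm therefore has the same law as the procedure that reads its successive states off the true walk. For that procedure, (i) and (ii) follow from Lemma 4.2(i).

It remains to count the calls. The number of tests has a geometric tail. An ordinary step is taken only at a state of the true walk with $K'r_n>\varepsilon$ or with $T-t_n\le(K'r_n)^\alpha$.

By Lemma 4.1, a state of the first kind occurs after index $n$ with probability at most $C\varepsilon^{-\theta}2^{-n/k}$.

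Consider a state of the second kind, with radius $r$, and put $n_0:=\lceil(2K'N)^\alpha\rceil$. By Proposition 3.1(iii), with probability at least $c$, each of the next $n_0$ steps that is taken is full and moves by at most $h^{1/\alpha}/(4n_0)$. On this event the radii stay in $[r/2,2r]$. Each step then reaches $T$ or advances time by at least $(r/2N)^\alpha$, so the walk ends within $n_0$ steps. Hence the number of states of the second kind has a geometric tail.

Altogether, the number of calls exceeds $C\log(1/\varepsilon)+n$ with probability at most $Ce^{-cn}$. Each call is fast, and the cost bound follows. ∎

**Remark 4.1.** If $D$ is bounded, one may take $T=\infty$ in Theorem 2.1, with constants depending also on the diameter. Indeed, by Proposition 3.1(iii), the first coordinate increases by a fixed amount in a fixed time with probability at least $c$. Hence $\mathbb P_x(\tau\le T_0)\ge c$ for some $T_0$, and we restart the algorithm at multiples of $T_0$. This gives an unbiased solver for the exterior Dirichlet problem, $x\mapsto\mathbb E_xf(X_\tau)$, with measurable data $f$.

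**Remark 4.2.** Jumps of bounded intensity and any law that can be sampled may be added to $L$. One runs the algorithm between the rings of an independent Poisson clock and adds the jumps by thinning. The expected cost remains bounded, so the upper bound on $j$ does not restrict the large jumps.

## 5. Illustrations

**Example 1.** The experiments in [14] concern the Cauchy process, $j(z)=c/z^2$, on a half-line, started first at distance $1$ and then at distance $10^{-2}$ from the barrier. Theorem 2.1 samples (1.2) exactly, with a cost bound that does not depend on this distance. It applies equally to intervals, to normal inverse Gaussian processes, and to CGMY processes with $1\le Y<2$, or with $0<Y<1$ and no drift.

**Example 2.** Let $Z$ be an isotropic $\alpha$-stable process in $\mathbb R^d$ with $1<\alpha<2$. Consider $dX_t=b(X_t)\,dt+\Sigma(X_{t-})\,dZ_t$, where $b$ is bounded and measurable, and $\Sigma$ is Hölder continuous and bounded with bounded inverse. Then $j(x,z)=c\,|\det\Sigma(x)|^{-1}|\Sigma(x)^{-1}z|^{-d-\alpha}$. Theorem 2.1 applies in every bounded Lipschitz domain, and in every convex domain.

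**Example 3.** Take $\alpha=2$ and let $D$ be a box or a convex polyhedron, as for a barrier option on several assets. Theorem 2.2 samples the payoff in (1.3) exactly for an elliptic local volatility model with state-dependent jumps of infinite variation. The corners need no special treatment.

These are complexity results. The constants are far from optimized, and we have made no numerical experiments. The assumptions exclude pure-jump processes of order zero, such as the variance gamma process, singular jump measures, and a drift when $\alpha<1$. When $\alpha=2$, the exit time and position are obtained only within the tolerance of Theorem 2.2(ii).

## Appendix A: Proofs of Section 3

We repeatedly use the inequality

$$
P_s(z)P_s(\xi-z)\le CP_s(\xi)\big(P_s(z)+P_s(\xi-z)\big), \tag{A.1}
$$

which holds because one of $|z|$ and $|\xi-z|$ is at least $|\xi|/2$. For $|z|>\rho$ we have $|z|^{-d-\alpha}\le CQ_s(z)$. So (A.1) gives, with an explicit majorant of the integrand,

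$$
\int_{|z|>\rho}\big(P_s(\xi)+P_s(\xi-z)\big)(|\xi|+|z|)^\beta|z|^{-d-\alpha}\,dz\le C\bar\rho^{\,\beta}Q_s(\xi)\qquad(0\le\beta\le\gamma). \tag{A.2}
$$

For $\alpha<2$ and $R>0$, we may rewrite $L$ with the compensator $z\cdot\nabla f\,\mathbf 1_{|z|\le R}$. The drift then becomes

$$
b_R(x)=b(x)+\int_{|z|\le R}z\,j(x,z)\,dz\quad(\alpha\le1),\qquad b_R(x)=b(x)-\int_{|z|>R}z\,j(x,z)\,dz\quad(\alpha>1).
$$

When $\alpha=1$, only the odd part of $j$ enters. Define $b^y_R$ in the same way from $L^y$. The assumptions give

$$
|j(x,z)-j^y(z)|\le C(|\xi|+|z|)^\gamma|z|^{-d-\alpha}. \tag{A.3}
$$

For $R\le1$, it follows that $b_R(x)$ and $b_R^y$ are estimable with bound $CR^{1-\alpha}$, and that their difference is estimable with bound $C(|\xi|+R)^\gamma R^{1-\alpha}$. For $\alpha>1$ this uses $\gamma<\alpha-1$.

### A.1. Proof of Lemma 3.1

The form of $L^y$ and the bounds $M^{-1}\le|z|^{d+\alpha}j^y\le M$ are invariant under scaling, so we take $s=1$.

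(1) *Small jumps.* Remove the jumps larger than $1$. Let $Y$ be the resulting value at time $1$, let $f$ be its density, and let $\psi(w):=\log\mathbb Ee^{w\cdot Y}$ be its entire exponent. For a unit vector $\vartheta$ and $u\in\mathbb R^d$, put $R:=(1+|u|)^{-1}$ and $U:=R^{-\alpha}$. Then

$$
\begin{aligned}
\psi(\vartheta+iu)={}&\psi(\vartheta)-\int_{|z|\le1}e^{\vartheta\cdot z}(1-\cos u\cdot z)\,j^y(z)\,dz\\
&+i\,b^y_R\cdot u+i\int_{|z|\le1}\big(e^{\vartheta\cdot z}\sin u\cdot z-u\cdot z\,\mathbf 1_{|z|\le R}\big)j^y(z)\,dz .
\end{aligned}
$$

Both integrands are bounded by $C(1\wedge|z|^2/R^2)|z|^{-d-\alpha}$. So the last three terms are estimable with bound $CU$, and the first with bound $C$.

When $|u|\ge1$, we estimate separately the part of the first integral over $\{|z|\le1/|u|,\ u\cdot z\ge1/2\}$, using a uniform point of this set. The set has volume $c|u|^{-d}$, and on it the integrand is comparable to $|u|^{d+\alpha}$. The estimator of the remaining part is nonnegative. We thus obtain an unbiased $\hat\psi$ for $\psi=\psi(\vartheta+iu)$ with

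$$
|\hat\psi|\le C_1U,\qquad \operatorname{Re}\hat\psi\le C-cU .
$$

Let $n\ge C_1U$ be an integer. We estimate the exponential through its power series, following Wagner [26]. Pick $l\ge2$ with probability $2^{1-l}$. With independent copies $\hat\psi_i$, the variable

$$
E:=1+\hat\psi_0/n+\frac{2^{l-1}}{l!}\prod_{i=1}^l\frac{\hat\psi_i}{n}
$$

has mean $e^{\psi/n}$. Since $|1+w|\le1+\operatorname{Re}w+|w|^2/2$,

$$
|E|\le\exp\big\{(C-cU)/n+\tfrac32C_1^2U^2/n^2\big\}.
$$

Take $n=\lceil(C_1+3C_1^2/c)U\rceil$. The product of $n$ independent copies of $E$ has mean $e^\psi$ and modulus at most $Ce^{-cU/2}$.

Choose $\vartheta$ with $\vartheta\cdot\xi=|\xi|$. Fourier inversion gives, for a multi-index $\kappa$,

$$
\partial^\kappa f(\xi)=(2\pi)^{-d}\int(-\vartheta-iu)^\kappa\,e^{\psi(\vartheta+iu)-(\vartheta+iu)\cdot\xi}\,du .
$$

Sample $u$ with density proportional to $e^{-c'|u|^\alpha}$, with $c'$ small. Then $U$, and hence $n$, has an exponential tail. Taking real parts, $\partial^\kappa f(\xi)$ is estimable with bound $Ce^{-|\xi|}\le CP_1(\xi)$ for $|\kappa|\le2$.

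(2) *Large jumps.* Put $\tilde\jmath:=j^y\mathbf 1_{|z|>1}\le CP_1$. Then

$$
\partial^\kappa p^y_1=e^{-\int\tilde\jmath}\sum_{n\ge0}\frac{\partial^\kappa f*\tilde\jmath^{\,*n}}{n!}.
$$

The prefactor is estimable with bound $C$ through its power series. By (A.1) and induction, the $n$th term is estimable with bound $C^{n+1}P_1/n!$, using $O(n+1)$ fast calls. This proves the first claim.

(3) *Lower bound.* The law $p_1^y$ is the convolution of two laws. The first is the isotropic stable law with Lévy density $M^{-1}|z|^{-d-\alpha}$, whose density is at least $cP_1$ by Blumenthal and Getoor [8]. The second has Lévy density at most $M|z|^{-d-\alpha}$ and bounded drift, so it gives mass at least $\frac12$ to a ball $B(0,C)$. Hence $p^y_1\ge cP_1$. ∎

### A.2. Proof of Lemma 3.2

Write $\delta=\delta_y$ and $V=V(y)$. Note that $V\ge\delta^{-\alpha}$. For $x,y\in B$ we have $\bar\rho\le3$, and so $\bar\rho^{\,\gamma}\le C(1\wedge\bar\rho/\delta)^\eta$. Also,

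$$
|V(x)-V|\le CV|\xi|/\delta\qquad\text{if }|\xi|\le\delta/2 . \tag{A.4}
$$

(1) *The case $\alpha<2$.* Let $\chi$ be an explicit $C^2$ cutoff at scale $\delta$, equal to $1$ on $B(y,\delta/4)$ and to $0$ outside $B(y,\delta/2)$. Put $q(x):=p^y_s(y-x)$ and $\Lambda:=e^{-Vs}\chi q$. Since $\partial_sq=L^yq$,

$$
e^{Vs}H=\chi(L-L^y)q+(V-V(x))\chi q+qL\chi+\int\big(\chi(x+z)-\chi(x)\big)\big(q(x+z)-q(x)\big)j(x,z)\,dz .
$$

We estimate these four terms using Lemma 3.1. For $|z|\le\rho$, we write increments of $q$ by Taylor's formula with integral remainder, and use $P_s(\xi-z)\le CP_s(\xi)$.

- For the first term, compensate at radius $\rho$. By (A.3), the drift and the jumps with $|z|\le\rho$ give the bound $C\bar\rho^{\,\gamma}\rho^{-\alpha}P_s(\xi)=C\bar\rho^{\,\gamma}Q_s(\xi)$. By (A.2), the larger jumps give the same bound.
- By (A.4), the second term has bound $C\,Vs\,(1\wedge|\xi|/\delta)\,Q_s(\xi)$.
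- Compensating at radius $\delta$ shows that $L\chi$ is estimable with bound $C\delta^{-\alpha}$. So the third term has bound $C(\rho/\delta)^\alpha Q_s(\xi)$.
- In the fourth term, $|\chi(x+z)-\chi(x)|\le C(1\wedge|z|/\delta)$. The region $|z|\le\rho$ gives $C(\rho/\delta)Q_s(\xi)$. By (A.2) with $\beta=0$ or $\beta=\gamma$, the region $|z|>\rho$ gives $C(1\wedge\bar\rho/\delta)^\gamma Q_s(\xi)$.

If $\rho\le\delta$, both $\rho/\delta$ and $(\rho/\delta)^\alpha$ are at most $(1\wedge\bar\rho/\delta)^\eta$. If $\rho>\delta$, use $(\rho/\delta)^\alpha\le Vs$. Powers of $Vs$ are absorbed by $e^{-Vs/2}$, and (i) follows.

For (ii), the characteristic exponents of $L^x$ and $L^y$ differ at frequency $u$ by at most $C(|\xi|+1/|u|)^\gamma|u|^\alpha$. Both characteristic functions at time $s$ have modulus at most $e^{-cs|u|^\alpha}$. By Fourier inversion,
$$\sup|p^x_s-p^y_s|\le C\bar\rho^{\,\gamma}\rho^{-d}.$$
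Substitute $y=x+\rho u$ in $\int\Lambda f\,dy$. For bounded $u$, the integrand differs from $\rho^dp^x_s(\rho u)f(x)$ by a quantity that tends to $0$ uniformly in $x$. Both are dominated by $C\|f\|_\infty P_1(u)$, which proves (ii).

For (iii), take $N\ge5A$. Then $|y|\le1/5$, so $\chi(0)=1$ and $Vs\le C$. The lower bound of Lemma 3.1 gives the claim.

(2) *The case $\alpha=2$.* Let $p^y_s$ be the centred Gaussian density with covariance $sa(y)$. Fix an explicit convex $\varphi\in C^2$ with $\varphi(t)=0$ for $t\le1$ and $\varphi(t)=t-\frac32$ for $t\ge2$. With constants $K_0,\lambda_0$ chosen below, put

$$
v:=p^y_s(y-x)\,e^{-Vs-K_0(\rho/\delta)^\eta},\qquad \lambda:=\lambda_0\delta^{-d},\qquad \Phi(v):=\lambda\varphi(v/\lambda),\qquad \Lambda:=\Phi(v).
$$

Let $\nu:=1+|\xi|/\rho$. Then $|\nabla v|\le C\nu v/\rho$, $|D^2v|\le C\nu^2v/s$ and $\nu^2v\le Ce^{-Vs}P_s(\xi)$.

If $v>\lambda$, then $|\xi|^2/(2Ms)+Vs\le\log\big(C\delta^d/(\lambda_0\rho^d)\big)$. For a large $\lambda_0$, independent of $N$ and $K_0$, this forces

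$$
\rho\le\delta/e,\qquad|\xi|\le\delta/2,\qquad \nu^2+Vs\le C\log(\delta/\rho). \tag{A.5}
$$

Put $I(z):=\Lambda(x+z)\mathbf 1_{|z|\le\rho}-\Lambda(x)-z\cdot\nabla\Lambda(x)$. Then $H=H_1+H_2+H_3$, where

$$
\begin{aligned}
H_1&:=\Phi'(v)\big(-\partial_s+\tfrac12\operatorname{tr}(a(x)D^2)+b\cdot\nabla-V(x)\big)v+\int I(z)\,j(x,z)\,dz,\\
H_2&:=\tfrac12\Phi''(v)\,\nabla v\cdot a(x)\nabla v+V(x)\big(v\Phi'(v)-\Phi(v)\big),\\
H_3&:=\int_{|z|>\rho}\Lambda(x+z)\,j(x,z)\,dz .
\end{aligned}
$$

By (A.2), $H_3$ has a nonnegative estimator with bound $Ce^{-Vs}\bar\rho^{\,\gamma}Q_s(\xi)$.

The term $H_2$ is explicit, is nonnegative by convexity, and vanishes for $v\le\lambda$. Both $v^2\Phi''(v)$ and $v\Phi'(v)-\Phi(v)$ are at most $C(\lambda v)^{1/2}$. By (A.5),

$$
H_2\le C(\nu^2+Vs)\frac{(\lambda v)^{1/2}}{s}\le C\log(\delta/\rho)\,(\rho/\delta)^{d/2}e^{-Vs/2}Q_s(\xi),
$$

which is of the form (3.1).

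For $H_1$, put $\phi(z):=(|z|/\rho)\wedge(|z|/\rho)^2$. We claim that

$$
-C\nu v\,\Phi'(v)\,\phi(z)\le I(z)\le Ce^{-Vs}P_s(\xi)\,\phi(z). \tag{A.6}
$$

The upper bound follows from $|\nabla\Lambda|\le C\nu v/\rho$ and $|D^2\Lambda|\le C\nu^2v/s$. For the lower bound with $|z|>\rho$, use $\Phi(v)\le v\Phi'(v)$. For $|z|\le\rho$, convexity gives $I(z)\ge\Phi'(v)[v(x+z)-v(x)-z\cdot\nabla v]$. The inequality $e^t\ge1+t$, applied to the Gaussian ratio $v(x+z)/v(x)$, bounds the bracket below by $-Mv|z|^2/(2s)$. This proves (A.6).

We estimate $\int Ij$ from one point $z$ sampled proportionally to $\phi(z)|z|^{\gamma-d-2}$, a function with integral $C\rho^\gamma/s$. By (A.6), the estimator lies between $-C\nu v\Phi'(v)\rho^\gamma/s$ and $Ce^{-Vs}\rho^\gamma Q_s(\xi)$.

The first part of $H_1$ vanishes unless $v>\lambda$. In that case, by (A.4) and the Hölder continuity of $a$, it equals

$$
\frac{v\,\Phi'(v)}{s}\Big[\frac{K_0\eta}{2}(\rho/\delta)^\eta+O\big(\rho^\gamma\nu^3+\rho\nu+Vs\,\nu\rho/\delta\big)\Big].
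$$

By (A.5), the error term and $\nu\rho^\gamma$ are at most $C(\rho/\delta)^\gamma\log^{3/2}(\delta/\rho)\le C'(\rho/\delta)^\eta$, with $C'$ independent of $N$ and $K_0$. For large $K_0$, the estimator of $H_1$ is therefore nonnegative for every $z$. It is also bounded as in (3.1). This proves (i).

Finally, $v-\frac32\lambda\le\Phi(v)\le v$. Together with the continuity of $a$, this gives (ii) by the substitution used in case (1). For (iii), when $N$ is large we have $v\ge c_A\rho^{-d}\ge c_AN^d\ge3\lambda$, so that $\Lambda\ge v/2$. ∎

### A.3. Proof of Theorem 3.1

Until $N$ is fixed in step (4), constants $C$ do not depend on $N$.

(1) *The boundary is not approached.* Put $S_0=0$, and let $S_{n+1}$ be the first time after $S_n$ at which $X$ has moved by more than $\delta_{X_{S_n}}/2$. Suppose $X_{S_n}\in B$. By Lemma 2.2, $S_{n+1}-S_n\ge c\,\delta_{X_{S_n}}^\alpha$ with conditional probability at least $\frac12$, and then $\int_{S_n}^{S_{n+1}}V(X_s)\,ds\ge c$. By the conditional Borel–Cantelli lemma, only finitely many $S_n$ precede $\zeta$. Hence $X_{\zeta-}\in B$.

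(2) *An equation for the density.* Let $\mu_t(dx):=\mathbb P(X_t\in dx,\,t<\zeta)$. Since $\Lambda(s,\cdot,y)$ has compact support in $B$, Dynkin's formula gives, for $0<\epsilon<t$,

$$
\int\Lambda(\epsilon,x,y)\,\mu_{t-\epsilon}(dx)=\Lambda(t,0,y)+\int_\epsilon^t\!\int H(s,x,y)\,\mu_{t-s}(dx)\,ds .
$$

Integrate against $f\in C_c(B)$ and let $\epsilon\to0$. On the left, use Lemma 3.2(ii), the absence of fixed jump times, and the fact that $\zeta$ has no atoms. On the right, use $\int\bar H|f|\,dy\le C_fs^{\eta/\alpha-1}$. We find that $\mu_t$ has a density $g(t,\cdot)$ satisfying

$$
g=\Lambda_0+\mathcal Hg, \tag{A.7}
$$

where
$$\Lambda_0(t,y):=\Lambda(t,0,y),\qquad \mathcal HG(t,y):=\int_0^t\!\int_BG(t-s,x)H(s,x,y)\,dx\,ds .$$

We claim that $\iint\bar H(s,x,y)V(y)\,dy\,ds\le CN^{-\eta}V(x)$. On $|\xi|\le\delta_x/2$, $V(y)$ is comparable to $V(x)$, so this region contributes at most

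$$
CV(x)\,\delta_x^{-\eta}\int_0^\infty e^{-cV(x)s}s^{\eta/\alpha-1}\,ds\le CN^{-\eta}V(x).
$$

On the complement, integrating first in $s$ gives at most $C\int_{|\xi|>\delta_x/2}|\xi|^{-d-\alpha}d\xi\le CN^{-\alpha}V(x)$. This proves the claim.

For large $N$, $\mathcal H$ is therefore a strict contraction of $L^1(V\,dt\,dy)$. The function $g$ belongs to this space, since $\iint gV=\mathbb E\int_0^{\zeta\wedge N^{-\alpha}}V(X_t)\,dt\le1$. Hence

$$
g=\sum_{n\ge0}\mathcal H^n\Lambda_0\qquad\text{almost everywhere}. \tag{A.8}
$$

(3) *A pointwise majorant.* Put $\omega(y):=(1+N|y|)^\eta$ and $G:=\omega g_0$. We show that there is an explicit probability density $\pi_{t,y}$ such that

$$
G(t-s,x)\,\bar H(s,x,y)\le CN^{-\eta}\,G(t,y)\,\pi_{t,y}(s,x)\qquad(0<s<t,\ x\in B). \tag{A.9}
$$

Write $t'=t-s$, $V=V(y)$ and $\ell=V^{-1/\alpha}=\delta_y^2/N$. As in (A.1),
$$Q_{t'}(x)Q_s(\xi)\le CQ_t(y)\big(Q_s(\xi)+Q_{t'}(x)\big).$$
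It therefore suffices to dominate

$$
e^{-Vs/2}\,\omega(x)\,m_{t'}(x)\,(1\wedge\bar\rho/\delta_y)^\eta\,\big(Q_s(\xi)+Q_{t'}(x)\big)
$$

by an explicit function of $(s,x)$ with integral at most $CN^{-\eta}\omega(y)m_t(y)$. We use $2\eta<\alpha$ and $\int_0^te^{-Vs/2}ds\le2m_t(y)$, and distinguish three parts.

*The term $Q_s(\xi)$, with $|\xi|\le\delta_y$.* Here $m_{t'}(x)\le4^\alpha m_t(y)$, $\omega(x)\le\omega(y)(1+\bar\rho/\ell)^\eta$ and $\bar\rho/\delta_y\le\bar\rho/(N\ell)$. This gives the majorant

$$
CN^{-\eta}\omega(y)m_t(y)\cdot e^{-Vs/2}(\bar\rho/\ell)^\eta(1+\bar\rho/\ell)^\eta Q_s(\xi).
$$

By scaling, the factor after the dot has a finite constant integral over $s>0$ and $\xi\in\mathbb R^d$.

*The term $Q_s(\xi)$, with $|\xi|>\delta_y$.* Here $\delta_x\le2|\xi|$, so $m_{t'}(x)\le(4|\xi|^2/N)^\alpha$. Also $\omega(x)\le CN^\eta$. This gives the majorant $CN^{\eta-\alpha}e^{-Vs/2}|\xi|^{\alpha-d}$ on $\{s<t,\ |\xi|\le2\}$, whose integral is at most $CN^{-\eta}m_t(y)$. The square in the definition of $V$ is needed for this bound.

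*The term $Q_{t'}(x)$.* Treating $|y|\le\frac12$ and $|y|>\frac12$ separately,

$$
(1\wedge\bar\rho/\delta_y)^\eta\le C(N^{-1}+|x|+|y|)^\eta\le CN^{-\eta}\omega(x)\omega(y).
$$

Since $m_{t'}\le t'\le N^{-\alpha}$, we get the majorant

$$
CN^{-\eta}\omega(y)\,e^{-Vs/2}\,P_{t'}(x)\big(1+|x|/t'^{1/\alpha}\big)^{2\eta},
$$

whose integral is at most $CN^{-\eta}\omega(y)m_t(y)$. This proves (A.9).

Since $te^{-Vt}\le m_t(y)$, $\Lambda_0$ is estimable with bound $CG$. By (A.9) and induction, $\mathcal H^n\Lambda_0$ is estimable with bound $C(CN^{-\eta})^nG$, using $O(n+1)$ fast calls. Take $N$ so large that $CN^{-\eta}\le\frac14$. Then the series (A.8) converges absolutely at every point and solves (A.7) there.

The function $\mathcal Hg$ is unchanged if $g$ is altered on a null set of space-time. So (A.7) shows that the series is a density of $\mu_t$ for *every* $t$, and we take it as our version of $g$. It is estimable with bound $CG\le C(1+N)^\eta g_0$. For $\alpha=2$ all factors of the estimator are nonnegative. This proves (i).

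(4) *The lower bound near the centre.* By Lemma 2.2, fix $A\ge4$ such that

$$
\mathbb P\Big(\sup_{s\le t}|X_s|\ge R/4\Big)\le\tfrac12\qquad\text{whenever }At^{1/\alpha}\le R\le1. \tag{A.10}
$$

For $|y|\le At^{1/\alpha}$ we have $G(t,y)\le(1+A)^\eta t^{-d/\alpha}$. By step (3) and Lemma 3.2(iii),

$$
g(t,y)\ge\big(c_A-CN^{-\eta}(1+A)^\eta\big)t^{-d/\alpha}\ge\tfrac12c_At^{-d/\alpha}
$$

for large $N$. We now fix $N$. This proves (ii), and also (iii) in the range $|y|\le At^{1/\alpha}$.

(5) *The lower bound elsewhere, for $\alpha<2$.* Let $w\in B$ and $r':=\delta_w^2/16$. On $B(w,r')$ we have $V\le(N/r')^\alpha$. This is at most the stopping rate that our construction attaches, by scaling, to the ball $B(w,r')$. Applying (ii) in that ball gives

$$
\mathbb P_w(X_s\in dy,\ s<\zeta)\ge cs^{-d/\alpha}\,dy\qquad\text{for }|y-w|\le s^{1/\alpha}\le r'/N. \tag{A.11}
$$

Let $|y|>At^{1/\alpha}$ and put $s_0:=t\wedge(\delta_y^2/64N)^\alpha\ge c\,m_t(y)$. By (A.10), with probability at least $c$ the process stays in $B(0,|y|/4)$ up to time $t$ and the clock does not ring.

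Consider the paths that first leave $B(0,|y|/4)$ at a time $t-s$ with $s<s_0$, by a jump to a point $w\in B(y,s^{1/\alpha})$. Such a jump has length at most $2|y|\le2$, so its intensity is at least $c|y|^{-d-\alpha}$. Moreover $\delta_w\ge\delta_y/2$, so (A.11) applies. The compensation formula and the strong Markov property give, for almost every such $y$,

$$
g(t,y)\ge c\int_0^{s_0}|y|^{-d-\alpha}\,s^{d/\alpha}\,s^{-d/\alpha}\,ds\ge c\,g_0(t,y).
$$

This completes the proof of (iii). ∎

## Appendix B: Proof of Lemma 4.1

(1) *The process dies near its starting point.* For the process started at $x\in D$ at time $0$, put

$$
\Theta:=(\tau\wedge T)^{1/\alpha}+\sup_{s\le\tau\wedge T}|X_s-x| .
$$

We show that, for some $\theta\in(0,\eta]$,

$$
\mathbb E_x\Theta^{2\theta}\le C\,r(x)^{2\theta}. \tag{B.1}
$$

The argument is an iteration of the kind used to prove Hölder continuity of harmonic functions (Bass and Levin [3]). Recall that $c_*=c_0\wedge\frac14$. If $\Delta(x)>c_*$, then (B.1) follows from Lemma 2.2. Otherwise, put $\rho_0:=r(x)=\Delta(x)$, $S_0:=0$, and

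$$
S_{n+1}:=S_n+\rho_n^\alpha,\qquad \rho_{n+1}:=2\rho_n+\sup_{S_n\le s\le S_{n+1}}|X_s-X_{S_n}| .
$$

Let $J$ be the first $n$ with $\tau\le S_n$ or $\rho_n>c_*$. On $\{J>n\}$ we have $\Delta(X_{S_n})\le\rho_n\le c_*$. By (R), $\tau\le S_{n+1}$ then has conditional probability at least $c_0$.

Lemma 2.2, applied at scale $\rho_n$, bounds the conditional mean of $(\rho_{n+1}/\rho_n)^\gamma$ by $C$. By Jensen's inequality, for small $\theta$ the conditional mean of $(\rho_{n+1}/\rho_n)^{2\theta}$ is at most $1+c_0/2$. As this ratio is at least $1$,

$$
\mathbb E[\rho_{n+1}^{2\theta};\,J>n+1]\le(1-c_0/2)\,\mathbb E[\rho_n^{2\theta};\,J>n].
$$

Consequently,
$$\mathbb E\rho_J^{2\theta}\le\sum_{n\ge0}\mathbb E[\rho_{n+1}^{2\theta};\,J>n]\le C\rho_0^{2\theta}.$$

Now $S_J\le C\rho_J^\alpha$ and $\sup_{s\le S_J}|X_s-x|\le\rho_J$. If $\tau\le S_J$, this gives $\Theta\le C\rho_J$. If not, then $\rho_J>c_*$. By Lemma 2.2, the rest of the path up to time $T$ then contributes at most $C\le C'\rho_J^{2\theta}$ to the conditional mean of $\Theta^{2\theta}$. This proves (B.1).

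(2) *The radius contracts.* Start the walk at $(t_0,x_0)$, and let $\Theta$ refer to the process shifted to this state. The function $r(\cdot)$ is $1$-Lipschitz, and the walk does not run past $\tau\wedge T$. So, for every $n$,

$$
r_n\le r_0+\Theta,\qquad (t_n-t_0)^{1/\alpha}+|x_n-x_0|\le\Theta. \tag{B.2}
$$

Given $\epsilon>0$, let $n^*$ be the first $n$ with $r_n\le\epsilon r_0$. Before $n^*$, a full step either ends the walk or advances time by at least $(\epsilon r_0/N)^\alpha$. Hence, for every $R>0$,

$$
\mathbb P(n^*>k)\le\mathbb P(\Theta>Rr_0)+\mathbb P\big(\mathrm{Bin}(k,c)\le(RN/\epsilon)^\alpha\big).
$$

By (B.1), it follows that $\mathbb P(n^*>k)\to0$ as $k\to\infty$, uniformly in the initial state.

On $\{n^*>k\}$, use (B.1), (B.2) and the Cauchy–Schwarz inequality. On $\{n^*\le k\}$, apply (B.1) and (B.2) from the state at index $n^*$. This gives

$$
\mathbb Er_k^\theta\le C\big(\mathbb P(n^*>k)^{1/2}+\epsilon^\theta\big)r_0^\theta .
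$$

Using (B.2) once more,

$$
\mathbb Ew\le C\big(\mathbb P(n^*>k)^{1/2}+\epsilon^\theta+K^{-\theta}\big).
$$

Choose $\epsilon$ small, and then $k$ and $K$ large, so that $\mathbb Ew\le\frac12$. Since $r_k\le\sigma$, this also gives $\mathbb Er_k^\theta\le r_0^\theta/2$. Iterating over blocks, and using (B.1) and (B.2) within the last one, we obtain $\mathbb Er_n^\theta\le C2^{-n/k}r_0^\theta$. ∎
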